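\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[authoryear]{natbib}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\contig}{\triangleleft}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normal}{\mathrm{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\weakconv}{\rightsquigarrow}

\begin{document}

\title{\sc \Large Efficiency of contiguous sieves via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
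\maketitle

\begin{abstract}
\noindent
An estimator in a semiparametric model is often easiest to study under a growing sequence of parametric approximations. Lee, Stoltenberg and Mykland showed that when these approximations are suitably contiguous to the true distribution, a parametric linear expansion of the estimator implies semiparametric efficiency. The difficulty is to exchange the parametric efficient scores for the semiparametric one inside a normalised sum, and their proof imports this step from a proposition of van der Vaart. We prove their theorem, under the same assumptions, by a short direct argument. A truncation of the efficient influence function is close in mean square to the parametric influence function under the approximating law, and to the semiparametric one under the true law. By Chebyshev's inequality the two normalised sums then differ asymptotically by a deterministic shift, and a comparison of means shows that the shift vanishes. No differentiability of the sequence of approximating densities enters the proof. The same argument gives a necessary and sufficient condition for efficiency when the approximations are merely contiguous.

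\bigskip\noindent\textit{MSC2020 subject classifications}: Primary 62E20; secondary 62G05, 62G20.
\end{abstract}

\section{Introduction}\label{sec:intro}
Likelihood calculations are much easier when the nuisance parameter is finite dimensional and the model is correctly specified. The \emph{contiguous sieves} of \citet{LSM25} are designed to bring both advantages to semiparametric problems. The estimator is analysed as though the sample came from a parametric approximation whose dimension grows with the sample size, and contiguity carries the conclusions over to the true distribution. The main result of that paper, Theorem~4.1, justifies this passage: an estimator that is asymptotically linear in the parametric efficient influence functions, under the approximating laws, is best regular in the semiparametric model. Our purpose is to give a simpler proof of this theorem.

What has to be shown is that the parametric efficient score, which changes with the sample size, can be replaced by its limit in a normalised sum. The assumptions do not make this a routine variance calculation, because each of the two scores is known to be square integrable only under its own law. \citet{LSM25} note that their assumption on the likelihood ratio is equivalent to differentiability in quadratic mean of the sequence of approximating densities \citep[Corollary~75.9]{strasser1985}, and they obtain the replacement from Proposition~A.10 of \citet{vdv1988}. This proposition is the closest earlier result; we describe it only as it is applied in \citet{LSM25}. Replacements of the same kind have a long history in the study of estimated parameters, see \citet{bickel1982}, \citet{schick2001} and \citet{hallin2015}. For score functions, one can also derive them by chaining three log-likelihood expansions, one of them taken at a moving base point, as in \citet[proof of Theorem~3.1]{klaassen2023}.

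The proof below needs neither the equivalence nor the proposition, and it expands no likelihood at a moving base point. We compare both influence functions with one bounded function, each under its own law. This produces the replacement up to a nonrandom shift, and the shift is then read off from a weak limit instead of being computed. Apart from elementary probability, we use only the textbook facts in Lemma~\ref{lem:lecam}, which concern a fixed function and which the original proof also relies on. The individual devices are classical. Approximating a score by a better behaved one and changing measure by contiguity is familiar from the theory of rank statistics \citep{hajek1967,jureckova1969}, and the bound on the Hellinger distance with which we begin is an easy part of the contiguity criterion of \citet{oosterhoff1979}. Our contribution is their combination into a short proof.

Section~\ref{sec:setup} fixes the setting and Section~\ref{sec:assumps} states the assumptions. The theorem and its entire proof are in Section~\ref{sec:eff}. Section~\ref{sec:mere}, which the proof does not depend on, records what the argument gives under contiguity alone and applies this to the partially linear model. We close in Section~\ref{sec:concl}.

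\section{General setup and notation}\label{sec:setup}
The observations $X_1,\ldots,X_n$ are independent copies of $X$, whose law $P_0=P_{\theta_0,\eta_0}$ lies in a model $\mc{P}=\{P_{\theta,\eta}\colon\theta\in\Theta,\eta\in\mc{H}\}$ dominated by a $\sigma$-finite measure $\mu$. The parameter of interest is $\theta\in\Theta\subset\real^p$. For each $m\geq1$, restricting the nuisance parameter $\eta$ to a finite dimensional family gives a parametric model $\mc{P}_m$. In it we single out a law $P_m$, with $\theta=\theta_0$, that serves as an approximation to $P_0$. We write $p_0,p_m$ for the densities, $\E_0,\E_m$ for the expectations, and $P_0^n,P_m^n$ for the laws of the sample.

The efficient score $\tilde\ell_m$ of $\mc{P}_m$ at $P_m$ is the residual of the score for $\theta$ after projection, in $L_2(P_m)$, on the span of the nuisance scores. Like any score it is centred, $\E_m\,\tilde\ell_m=0$, and its variance $J_m=\E_m\,\tilde\ell_m\tilde\ell_m^\tr$ is the efficient information in $\mc{P}_m$. We need nothing more about the models $\mc{P}_m$.

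All functions are taken in measurable, everywhere finite versions. For a vector valued function $f$, put
\[
S_nf=\frac{1}{\sqrt n}\sum_{i=1}^nf(X_i),\qquad \norm{f}_\mu=\Big(\int\norm{f}^2\dmu\Big)^{1/2},
\]
with $\norm{\cdot}$ the Euclidean norm. If the $Q_n$ are probability measures with densities $q_n$, Chebyshev's inequality shows that
\begin{equation}\label{eq:cheb}
\norm{f_nq_n^{1/2}}_\mu\to0\quad\text{implies}\quad S_nf_n=\sqrt n\int f_n\,\dd Q_n+o_{Q_n^n}(1).
\end{equation}
Contiguity of $P_0^n$ to $Q_n^n$, written $P_0^n\contig Q_n^n$, means that $P_0^n(C_n)\to0$ for all events $C_n$ with $Q_n^n(C_n)\to0$. In that case every $o_{Q_n^n}(1)$ term is also $o_{P_0^n}(1)$.

\section{Assumptions for contiguity and efficiency}\label{sec:assumps}
The four assumptions in this section are those of \citet{LSM25}, with the same numbering. Two concern the model $\mc{P}$ and two concern its approximations.

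\subsection{The semiparametric model and efficiency}
Local alternatives are indexed by $h=(\tau,b)\in\real^p\times B$, where $B$ is a linear space. They have the form $P_{n,h}=P_{\theta_0+\tau/\sqrt n,\eta_n(b)}$, with $\eta_n(b)\to\eta_0$ and $\eta_n(0)=\eta_0$, and their densities are denoted $p_{n,h}$.

\begin{assumption}[Differentiability in quadratic mean]\label{ass:dqm}
There is a bounded linear map $A\colon\real^p\times B\to L_2(P_0)$ such that, for every $h$, the law $P_{n,h}$ eventually belongs to $\mc{P}$ and
\[
\norm{\sqrt n(p_{n,h}^{1/2}-p_0^{1/2})-\half(Ah)p_0^{1/2}}_\mu\to0 .
\]
\end{assumption}

By linearity we may write $Ah=\tau^\tr\dot\ell+Db$. Let $\Pi$ be the orthogonal projection in $L_2(P_0)$ on the closure of $\{Db\colon b\in B\}$. The efficient score and the efficient information are $\tilde\ell=\dot\ell-\Pi\dot\ell$ and $J=\E_0\,\tilde\ell\tilde\ell^\tr$. As $\tilde\ell$ is orthogonal to the range of $\Pi$,
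\begin{equation}\label{eq:orth}
\E_0\,\tilde\ell\,Ah=J\tau\quad\text{for all }h=(\tau,b).
\end{equation}

\begin{assumption}[Nonsingularity]\label{ass:nonsing}
The matrix $J$ is invertible.
\end{assumption}

An estimator $\widehat\theta_n$ is \emph{best regular} in $\mc{P}$ if
\[
\sqrt n(\widehat\theta_n-\theta_0)-\tau\weakconv\normal(0,J^{-1})\quad\text{under $P_{n,h}^n$, for every }h=(\tau,b).
\]
That is, its limit law is the same under all local alternatives and attains the bound in the convolution theorem.

The following standard results, due to Le Cam, are the only ones that we quote.

\begin{lemma}\label{lem:lecam}
Let $Q_n$ be probability measures with densities $q_n$, let $k\in L_2(P_0)$, and consider the conditions
\begin{equation}\label{eq:lan}
\E_0\,k=0\quad\text{and}\quad\log\frac{\dd Q_n^n}{\dd P_0^n}=S_nk-\half\E_0\,k^2+o_{P_0^n}(1).
\end{equation}
\begin{enumerate}[label={\rm(\roman*)}]
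\item If $\norm{\sqrt n(q_n^{1/2}-p_0^{1/2})-\half kp_0^{1/2}}_\mu\to0$, then \eqref{eq:lan} holds.
\item If \eqref{eq:lan} holds, then $P_0^n$ and $Q_n^n$ are mutually contiguous. Moreover, if $U_n=S_nf+o_{P_0^n}(1)$ for a fixed vector $f$ of centred functions in $L_2(P_0)$, then $U_n\weakconv\normal(\E_0\,fk,\E_0\,ff^\tr)$ under $Q_n^n$.
\end{enumerate}
\end{lemma}

Part~(i) is Lemma~3.10.11 of \citet{vdvw1996}; see also \citet[Lemma~25.14]{vdv1998}. Part~(ii) is the central limit theorem combined with Le Cam's first and third lemmas \citep[Examples~6.5 and~6.7]{vdv1998}. By part~(i) every $Ah$ is centred under $P_0$, and therefore so is $\tilde\ell$.

\subsection{The parametric approximations}
The index $m$ now grows with the sample size, along a sequence $(m_n)$.

\begin{assumption}[Contiguity]\label{ass:contig}
The laws $Q_n=P_{m_n}$ satisfy \eqref{eq:lan} with $k=g$, for some $g\in L_2(P_0)$ such that $\E_0\,\tilde\ell g=0$.
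\end{assumption}

\begin{assumption}[Efficient score approximation]\label{ass:score}
Each $\tilde\ell_{m_n}$ exists, and $\norm{\tilde\ell_{m_n}p_{m_n}^{1/2}-\tilde\ell p_0^{1/2}}_\mu\to0$.
\end{assumption}

\section{Asymptotic efficiency}\label{sec:eff}
Let $\widehat\theta_{m,n}$ be an estimator of $\theta$, typically the maximum likelihood estimator in $\mc{P}_m$. The parametric analysis is supposed to have delivered the expansion
\begin{equation}\label{eq:linear}
\sqrt n(\widehat\theta_{m_n,n}-\theta_0)=S_n(J_{m_n}^{-1}\tilde\ell_{m_n})+o_{P_{m_n}^n}(1),
\end{equation}
for which sufficient conditions are given in \citet[Section~5]{LSM25}.

The idea of the proof is as follows. The sums $S_n(J_{m_n}^{-1}\tilde\ell_{m_n})$ and $S_n(J^{-1}\tilde\ell)$ are asymptotically equal to one and the same truncated sum, centred under $P_{m_n}$ in the first case and under $P_0$ in the second. So they differ by a nonrandom shift. Under $P_{m_n}^n$ the first sum has mean zero and the second has a centred limit law, which leaves no room for a shift.

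\begin{theorem}[{\citealp[Theorem~4.1]{LSM25}}]\label{thm:main}
Let Assumptions~\ref{ass:dqm} and~\ref{ass:nonsing} be in force, and suppose that Assumptions~\ref{ass:contig} and~\ref{ass:score} and the expansion~\eqref{eq:linear} hold along the same sequence $(m_n)$. Then $\sqrt n(\widehat\theta_{m_n,n}-\theta_0)=S_n(J^{-1}\tilde\ell)+o_{P_0^n}(1)$, and $\widehat\theta_{m_n,n}$ is best regular in $\mc{P}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lecam}(ii), $P_0^n$ and $P_{m_n}^n$ are mutually contiguous. The entries of $J_{m_n}$ are inner products in $L_2(\mu)$ of the components of $\tilde\ell_{m_n}p_{m_n}^{1/2}$, so Assumption~\ref{ass:score} gives $J_{m_n}\to J$. Hence the influence functions $\psi_n=J_{m_n}^{-1}\tilde\ell_{m_n}$ and $\psi=J^{-1}\tilde\ell$ satisfy $\norm{\psi_np_{m_n}^{1/2}-\psi p_0^{1/2}}_\mu\to0$.

\medskip\noindent\emph{Step 1: the sums differ by a nonrandom shift.}
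Put $d_n=\norm{p_{m_n}^{1/2}-p_0^{1/2}}_\mu$, and let $C_n$ be the event $\prod_ip_{m_n}(X_i)\leq\prod_ip_0(X_i)$. Since $\min(x,y)\leq(xy)^{1/2}$,
\[
P_{m_n}^n(C_n)+P_0^n(C_n^c)\leq\Big(\int p_{m_n}^{1/2}p_0^{1/2}\dmu\Big)^n=(1-\half d_n^2)^n\leq\exp(-\half nd_n^2).
\]
By contiguity the left side does not tend to zero along any subsequence, so $d_n=O(n^{-1/2})$.

Now truncate: let $\phi_n=\psi\,I\{\norm{\psi}\leq n^{1/4}\}$. Dominated convergence gives $e_n=\norm{(\psi-\phi_n)p_0^{1/2}}_\mu\to0$, and then the triangle inequality gives
\[
\norm{(\psi_n-\phi_n)p_{m_n}^{1/2}}_\mu\leq\norm{\psi_np_{m_n}^{1/2}-\psi p_0^{1/2}}_\mu+e_n+n^{1/4}d_n\to0.
\]
Thus \eqref{eq:cheb} applies to $\psi_n-\phi_n$ under $P_{m_n}$ and to $\psi-\phi_n$ under $P_0$. As $\E_{m_n}\psi_n=\E_0\,\psi=0$, it yields
\[
S_n\psi_n=S_n\phi_n-\sqrt n\,\E_{m_n}\phi_n+o_{P_{m_n}^n}(1),\qquad
S_n\psi=S_n\phi_n-\sqrt n\,\E_0\,\phi_n+o_{P_0^n}(1).
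\]
Subtracting, and using $P_0^n\contig P_{m_n}^n$, we obtain
\begin{equation}\label{eq:shift}
S_n\psi_n+c_n=S_n\psi+o_{P_0^n}(1),\quad\text{where}\quad c_n=\sqrt n\,(\E_{m_n}\phi_n-\E_0\,\phi_n).
\end{equation}

\medskip\noindent\emph{Step 2: the shift vanishes.}
Consider $U_n=S_n\psi_n+c_n$ under $P_{m_n}^n$. Its mean is $c_n$ and its variance $J_{m_n}^{-1}$ is bounded. Since $\E_0\,\psi g=0$, \eqref{eq:shift} and Lemma~\ref{lem:lecam}(ii) show that $U_n\weakconv\normal(0,J^{-1})$. Both $U_n$ and $U_n-c_n$ are therefore tight, so $c_n$ is bounded. Then $U_n$ has bounded second moments, hence is uniformly integrable, and its mean converges to the mean of its limit law. That is, $c_n\to0$.

\medskip\noindent\emph{Step 3: regularity.}
By \eqref{eq:linear}, \eqref{eq:shift} and contiguity, $\sqrt n(\widehat\theta_{m_n,n}-\theta_0)=S_n\psi+o_{P_0^n}(1)$. For any $h=(\tau,b)$, Assumption~\ref{ass:dqm} lets us apply Lemma~\ref{lem:lecam} with $Q_n=P_{n,h}$ and $k=Ah$. Since $\E_0\,\psi Ah=\tau$ by \eqref{eq:orth}, we get $\sqrt n(\widehat\theta_{m_n,n}-\theta_0)\weakconv\normal(\tau,J^{-1})$ under $P_{n,h}^n$.
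\end{proof}

\section{Contiguity without a likelihood expansion}\label{sec:mere}
Remark~2 of \citet{LSM25} points out that their strategy should tolerate a weaker condition than Assumption~\ref{ass:contig}, at the price of a harder analysis of the bias. Step~1 above used that assumption only through $P_0^n\contig P_{m_n}^n$, and it gives the bias explicitly.

\begin{prop}\label{prop:mere}
Suppose that Assumptions~\ref{ass:dqm}, \ref{ass:nonsing} and~\ref{ass:score} and the expansion~\eqref{eq:linear} hold, and that $P_0^n\contig P_{m_n}^n$. With $\kappa_n=2\sqrt n\,J^{-1}\int\tilde\ell\,p_0^{1/2}p_{m_n}^{1/2}\dmu$, we have
\begin{equation}\label{eq:bias}
\sqrt n(\widehat\theta_{m_n,n}-\theta_0)+\kappa_n=S_n(J^{-1}\tilde\ell)+o_{P_0^n}(1).
\end{equation}
In particular, $\widehat\theta_{m_n,n}$ is best regular in $\mc{P}$ if and only if $\kappa_n\to0$.
\end{prop}

\begin{proof}
We keep the notation of Step~1 and put $\delta_n=p_{m_n}^{1/2}-p_0^{1/2}$. Then $p_{m_n}-p_0=2p_0^{1/2}\delta_n+\delta_n^2$, and $\kappa_n=2\sqrt n\int\psi p_0^{1/2}\delta_n\dmu$ because $\E_0\,\psi=0$. By the Cauchy--Schwarz inequality,
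\[
\norm{c_n-\kappa_n}=\sqrt n\,\Big\|2\int(\phi_n-\psi)p_0^{1/2}\delta_n\dmu+\int\phi_n\delta_n^2\dmu\Big\|\leq2\sqrt n\,e_nd_n+n^{3/4}d_n^2\to0,
\]
so \eqref{eq:bias} follows from \eqref{eq:linear} and \eqref{eq:shift}. If $\kappa_n\to0$, Step~3 applies unchanged. Conversely, if the estimator is best regular, then $\sqrt n(\widehat\theta_{m_n,n}-\theta_0)$ tends to $\normal(0,J^{-1})$ under $P_0^n$ both with and without the shift $\kappa_n$. Comparing the medians of each coordinate gives $\kappa_n\to0$.
\end{proof}

As an application, take the partially linear model $Y=\eta(Z)+\theta W+\eps$, where $\E\,W^2<\infty$ and $\eps\sim\normal(0,\sigma^2)$ is independent of $(W,Z)$. The efficient score is $\tilde\ell=\sigma^{-2}\{W-\E(W\mid Z)\}\eps$. Let $P_m$ be obtained by replacing $\eta_0$ with $\eta_0+r_m$. \citet[Section~6.1]{LSM25} verify Assumption~\ref{ass:contig} when $\sqrt n\,r_{m_n}(Z)$ converges in $L_2(P_0)$. Suppose only that this sequence is bounded in $L_2(P_0)$. The log-likelihood ratio
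\[
\Lambda_n=\log\frac{\dd P_{m_n}^n}{\dd P_0^n}=\frac{1}{\sigma^{2}}\sum_{i=1}^n\big\{r_{m_n}(Z_i)\eps_i-\half r_{m_n}(Z_i)^2\big\}
\]
is then $O_{P_0^n}(1)$. Since $P_0^n(C)\leq P_0^n(\Lambda_n<-M)+e^MP_{m_n}^n(C)$ for every event $C$ and every $M$, it follows that $P_0^n\contig P_{m_n}^n$. Integrating first over the response and then conditioning on $Z$, we find
\[
\int\tilde\ell\,p_0^{1/2}p_m^{1/2}\dmu=\frac{1}{2\sigma^2}\,\E\Big[\{W-\E(W\mid Z)\}\,r_m(Z)\exp\Big(-\frac{r_m(Z)^2}{8\sigma^2}\Big)\Big]=0 .
\]
Hence $\kappa_n=0$ for all $n$. In this model, with the other hypotheses of Theorem~\ref{thm:main} unchanged, Assumption~\ref{ass:contig} may therefore be replaced by $\E\,r_{m_n}(Z)^2=O(1/n)$.

\section{Conclusion}\label{sec:concl}
The efficiency theorem for contiguous sieves follows from one truncation, two uses of Chebyshev's inequality and Le Cam's lemmas. The proof also separates the roles of the assumptions. Contiguity and convergence of the efficient scores already make the estimator efficient up to a nonrandom shift. The likelihood expansion for the approximations, with its orthogonality condition, serves only to show that this shift is negligible.

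\end{document}
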